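# A short proof of the characterization of galled-tree explainable strudigrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindeberg, Scholz and Hellmuth characterized the edge-coloured complete graphs whose colours can be read from least common ancestors in a labelled galled-tree, and showed that they can be recognized in polynomial time. We give a short proof of the full result from the definitions. The colourings produced by a single gall satisfy a two-line formula that survives the deletion of points. Cutting a galled-tree at a block containing its root shows that every truly primitive substructure satisfies this formula. The characterization and the heredity of the class then follow together.

## 1. The theorem

We use the terminology of [1]. All objects are finite, and unused colours are ignored.

### Strudigrams

A *strudigram* $\sigma$ on a nonempty set $X$ gives a colour $\sigma(x,y)=\sigma(y,x)$ to each pair of distinct points. We say that $x$ *sees* $y$ in this colour. The restriction to a nonempty set $W\subseteq X$ is $\sigma[W]$.

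A third point $z$ *splits* $x$ and $y$ if $\sigma(z,x)\ne\sigma(z,y)$. A *module* is a nonempty set containing every point that splits two of its points. It is *proper* if it is not $X$. We call $\sigma$ *truly primitive* if $|X|\ge3$ and every proper module is a singleton.

We call $\sigma$ a *join* if $X$ has a partition into two nonempty sets such that all pairs between them have one colour. Both sets are then modules, so a join is not truly primitive. A module $M$ is *prime* if $\sigma[M]$ is not a join.

A module is *strong* if every module meeting it contains it or is contained in it. The set of maximal strong proper modules is $\mathbb M_{\max}(\sigma)$. All pairs between two disjoint modules have one colour. So a partition $\mathcal P$ of $X$ into modules has a *quotient* $\sigma/\mathcal P$, which is the restriction of $\sigma$ to one representative of each part.

### Networks

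A *network* is a directed acyclic graph with a unique source, its *root*. Its sinks are *leaves*. Its other vertices are *inner*, and each inner vertex $v$ has a label $t(v)$. Every vertex counts as its own ancestor. A network with leaf set $X$ *explains* $\sigma$ if any two leaves $x\neq y$ have a unique least common ancestor and
$$\sigma(x,y)=t(\operatorname{lca}(x,y)).$$

A *gall* is the union of two distinct directed paths, its *sides*, that share only their first vertex (the root) and their last vertex (the *hybrid*). A *galled-tree* is a network in which every block (biconnected component) with at least three vertices is a gall, and no vertex has outdegree 1 and indegree at most 1. A strudigram explained by a galled-tree is *GaTEx*.

A galled-tree is *elementary* if it consists of a gall with one pendant leaf at each non-root vertex, except that the hybrid may instead be a leaf itself. This is [1, Def. 6.3] written out. An elementary galled-tree is

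- *strong* if each side has an interior vertex and, when each has exactly one, these two vertices and the root have three different labels;
- *quasi-discriminating* if $t(u)\neq t(v)$ for every edge $u\to v$ in which $v$ is an inner vertex of indegree 1.

### Polar-cats

A *caterpillar* is a rooted binary tree whose inner vertices form a directed path. Its *cherry* is the pair of leaves below the last inner vertex. It is *discriminating* if adjacent inner vertices have different labels.

We call $\sigma$ a *polar-cat* if there are a point $h$, a colour $k$ and a partition of $X\setminus\{h\}$ into nonempty sets $A,B$ such that

- all pairs between $A$ and $B$ have colour $k$;
- each of $\sigma[A\cup\{h\}]$ and $\sigma[B\cup\{h\}]$ is explained by a discriminating caterpillar that has $h$ in its cherry and a root label other than $k$.

A polar-cat is *handsome* if it has at least four points or is a triangle with three colours.

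### Statements

The main result of [1] consists of the primitive case, the general case and the algorithm.

**Theorem 1** ([1, Thm. 6.16]). *The following are equivalent.*

- (a) *$\sigma$ is explained by a strong, elementary, quasi-discriminating galled-tree.*
- (b) *$\sigma$ is a handsome polar-cat.*
- (c) *$\sigma$ is a truly primitive polar-cat.*
- (d) *$\sigma$ is truly primitive and GaTEx.*

**Theorem 2** ([1, Thm. 6.20]). *The following are equivalent.*

- (a) *$\sigma$ is GaTEx.*
- (b) *$\sigma[W]$ is GaTEx for every nonempty $W\subseteq X$.*
- (c) *For every prime module $M$ with $|M|>1$, the quotient $\sigma[M]/\mathbb M_{\max}(\sigma[M])$ is a handsome polar-cat.*

**Theorem 3** ([1, Prop. 7.5]). *In polynomial time one can decide whether $\sigma$ is GaTEx and, if so, construct a galled-tree explaining it.*

## 2. Previous work and what is new

Böcker and Dress [5] characterized the strudigrams explained by trees. Hellmuth and Scholz [2] characterized the two-coloured GaTEx strudigrams and recognized them in linear time. They later described this class by 25 forbidden induced subgraphs [3]. The only proof I know for arbitrarily many colours is that of [1].

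The contribution here is a simpler proof of Theorems 1–3. It uses no outside results beyond basic facts about graphs and their blocks.

| Step | In [1] | Here |
|---|---|---|
| Heredity | The classification of clustering systems of galled-trees from [7], then relabelling a Hasse diagram (Lemma 2.1, Prop. 3.4) | No separate construction |
| Primitive GaTEx strudigrams | Analysis of an arbitrary explaining network (Thm. 4.6, Lemmas 6.7, 6.8, 6.12–6.15) | One formula and one cut (Lemmas 4–6) |
| Building the network | Prime-vertex replacement theory (Lemmas 5.3, 5.4, 6.18, Prop. 5.5) | The same cut, reversed |
| Recognition | Locating small obstructions and reconstructing trees (Lemmas 7.1–7.3) | Guessing one point and one colour |

The main change is to prove necessity for all truly primitive restrictions at once, using a class of colourings that is closed under restriction by definition. We therefore never have to delete a leaf from a network and repair the result.

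Several ingredients have precedents. For two colours, [2, Prop. 6.2] describes polar-cats by two ordered lists, and our reduced Vs are the many-colour version. Working with primitive induced subgraphs is an idea used for graphs in [3, 4]. Replacing prime quotients by networks comes from [6, 2]. Lemma 7 is classical [8, 9], and we include its proof.

## 3. The colouring of one gall

Call a strudigram a **V** if its points can be numbered by distinct integers so that, for some colours $k$ and $c_j$ $(j\ne0)$,
$$
\sigma(i,j)=\begin{cases}k&\text{if } i<0<j,\\ c_j&\text{if } 0\le i<j\ \text{ or }\ j<i\le 0.\end{cases}\tag{V}
$$
The positive and negative points form the two *arms*, and $0$ is the *hub*. Thus pairs between the arms have colour $k$, and every other pair takes the colour of its outer point. The hub or either arm may be absent, so **every restriction of a V is a V**. The definition is symmetric under $j\mapsto-j$.

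To see where the formula comes from, number a gall as follows, with all edges directed downwards.

```
        root
       /    \
     -a      b
      :      :
     -1      1
       \    /
         0
```

Let $k$ be the label of the root and $c_j$ the label of vertex $j$. Then $t(\operatorname{lca}(i,j))$ is given by (V). The root also fits the formula, as a point $b+1$ with $c_{b+1}=k$. So **the colouring $t\circ\operatorname{lca}$ on the vertices of a gall is a V**.

A V is *reduced* if it can be numbered $-a,\dots,b$, with $a,b\geq1$, so that

- **(R1)** consecutive terms of $c_{-1},\dots,c_{-a},\,k,\,c_b,\dots,c_1$ are different;
- **(R2)** $c_{-1}\ne c_1$ if $a=b=1$.

The first lemma only translates definitions.

**Lemma 4.** *Every polar-cat is a V. Each of the conditions (a) and (b) of Theorem 1 holds exactly when $\sigma$ is a reduced V.*

*Proof.* Number the leaves of a caterpillar $0,1,\dots,b$ from the cherry upwards, and let $c_j$ be the label of the parent of $j$, for $j\ge1$. The caterpillar explains the colouring $\sigma(i,j)=c_j$ for $i<j$. Its root has label $c_b$, and it is discriminating exactly when consecutive $c_j$ differ. Number a second caterpillar $0,-1,\dots,-a$ in the same way, with $h=0$ in both. This shows that the polar-cats are exactly the Vs on $\{-a,\dots,b\}$ with $a,b\ge1$ that satisfy (R1). Given (R1), being handsome means (R2).

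In an elementary galled-tree, give each leaf the number of its gall vertex. The explained strudigram is then (V) on $\{-a,\dots,b\}$. Each side has an interior vertex exactly when $a,b\ge1$. In that case, being quasi-discriminating means (R1), and given (R1), being strong means (R2). Conversely, any reduced V supplies the labels for such a galled-tree, with an arbitrary label at the hybrid. ∎

**Lemma 5.** *A V is truly primitive if and only if it is reduced.*

*Proof.* Let $\sigma$ be a truly primitive V. Both arms are nonempty, since otherwise $\sigma$ is the join of its outermost point and the rest. The hub is present, since otherwise $\sigma$ is the join of its arms. After closing gaps in the numbering, $X=\{-a,\dots,b\}$ with $a,b\ge1$. Up to symmetry, (R1) or (R2) can fail in three ways, and each gives a proper module with at least two points:

- if $c_j=c_{j+1}$ with $0<j<b$, take $\{j,j+1\}$;
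- if $c_b=k$, take $X\setminus\{b\}$;
- if $a=b=1$ and $c_{-1}=c_1$, take $\{-1,1\}$.

So $\sigma$ is reduced.

Conversely, let $M$ be a module of a reduced V with $|M|\ge2$.

*We first show that $0\in M$.* Suppose not. If $M$ has two points in one arm, say $0<i<j$, then $j-1\in M$, because $j-1$ either equals $i$ or sees $i$ and $j$ in the colours $c_{j-1}\ne c_j$. But $0$ splits $j-1$ and $j$, a contradiction. Hence $M=\{i,j\}$ with $i<0<j$. If $a=b=1$, then $0$ splits $i$ and $j$ by (R2). Otherwise, say $b\ge2$, and choose a positive $l\ne j$ with $\max(l,j)=b$. It sees $i$ and $j$ in the colours $k\ne c_b$. Both cases are contradictions.

*We now show that $M=X$.* By symmetry, assume that $M$ contains some $j>0$. The point $-a$ splits $0$ and $j$, so $-a\in M$. The point $b$ splits $0$ and $-a$, so $b\in M$. Each $i$ with $0<i<b$ splits $0$ and $i+1$, so $b-1,\dots,1$ belong to $M$ in turn. The same argument applies to the negative arm. ∎

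## 4. Cutting and gluing

Let $H$ be a network. For each vertex $v$ of $H$, let $N_v$ be a network with root $v$, possibly just $v$, and suppose that the $N_v$ are pairwise disjoint. The union $N$ of $H$ and all the $N_v$ is a network. We say that it is obtained by *hanging* the $N_v$ from $H$.

The ancestors in $N$ of a vertex of $N_v$ are its ancestors in $N_v$ together with the ancestors of $v$ in $H$. Hence, for $x\in N_u$ and $y\in N_v$,
$$
\operatorname{lca}_N(x,y)=\begin{cases}\operatorname{lca}_{N_u}(x,y)&\text{if }u=v,\\ \operatorname{lca}_H(u,v)&\text{if }u\ne v,\end{cases}\tag{L}
$$
where one side is unique exactly when the other is.

**Lemma 6.** *If $\sigma$ is explained by a network $N$ whose blocks with at least three vertices are galls, then every truly primitive restriction $\sigma[W]$ is a V.*

*Proof.* We use induction on the number of vertices of $N$. Let $H$ be a block containing the root. It is an edge or a gall. Delete the edges of $H$. Since $N$ is connected and $H$ is a block, each remaining component contains exactly one vertex $v$ of $H$. Call this component $N_v$.

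The only way into or out of $N_v$ is through $v$. So a directed path from the root to a vertex of $N_v$ passes through $v$ and then stays in $N_v$. Thus $N_v$ is a network with root $v$, and $N$ is obtained by hanging the $N_v$ from $H$.

If $W$ lies in one $N_v$, apply (L) and the induction hypothesis to $N_v$. Otherwise (L) shows that each nonempty $W\cap N_v$ is a proper module of $\sigma[W]$, and hence a single point. As $|W|\geq3$, the block $H$ is a gall. By (L), sending the point of $W\cap N_v$ to $v$ identifies $\sigma[W]$ with a restriction of $t\circ\operatorname{lca}_H$, which is a V. ∎

**Lemma 7.** *If $|X|\ge2$ and $\sigma$ is not a join, then $\mathbb M_{\max}(\sigma)$ is the set of maximal proper modules. These partition $X$, and the quotient is truly primitive.*

*Proof.* Let $A$ be a maximal proper module and $B$ a proper module meeting $A$. Then $A\cup B$ is a module. Suppose that $B\not\subseteq A$, so that $A\cup B=X$. Choose $p\in A\setminus B$ and $q\in B\setminus A$. For all $x\in A$ and $y\notin A$,
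$$\sigma(x,y)=\sigma(p,y)=\sigma(p,q).$$
This makes $\sigma$ a join, a contradiction.

So $A$ contains every proper module that it meets. The maximal proper modules are therefore strong and pairwise disjoint. Every proper module, including every singleton, lies in one of them, so they form $\mathbb M_{\max}(\sigma)$ and partition $X$. There are at least three, as $\sigma$ is not a join. If two or more of them formed a proper module of the quotient, their union would be a larger proper module of $\sigma$. ∎

## 5. Proofs of the theorems

**Proof of Theorem 1.** By Lemma 4, (a) and (b) both say that $\sigma$ is a reduced V. Such a V is truly primitive by Lemma 5, so (c) and (d) follow. Conversely, under (c) or (d), $\sigma$ is a V by Lemma 4 or Lemma 6, respectively. It is then reduced by Lemma 5. ∎

**Proof of Theorem 2.** Consider the condition

> $(*)$ Every truly primitive restriction of $\sigma$ is a V.

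We show (a) ⇒ $(*)$ ⇒ (c) ⇒ (a). Since $(*)$ passes to restrictions, this also proves (a) ⇔ (b).

(a) ⇒ $(*)$. This is Lemma 6.

$(*)$ ⇒ (c). By Lemma 7, each quotient in (c) is a truly primitive restriction of $\sigma$. So it is a V, and by Lemmas 5 and 4 it is a handsome polar-cat.

(c) ⇒ (a). We show by induction on $|M|$ that $\sigma[M]$ is GaTEx for every module $M$ of $\sigma$. A singleton is explained by a single vertex. For $|M|\ge2$, choose a partition of $M$, and a galled-tree $H$ explaining its quotient, as follows.

- If $\sigma[M]$ is a join, take its two parts. Let $H$ be a root with two leaves, labelled by the colour of the join.
- Otherwise $M$ is prime. Take $\mathbb M_{\max}(\sigma[M])$, and obtain $H$ from (c) and Lemma 4.

Each part is a module of $\sigma[M]$, hence of $\sigma$, so by induction it is explained by a galled-tree. Hang these galled-trees from the corresponding leaves of $H$. By (L), the result explains $\sigma[M]$.

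The result is a galled-tree. Hanging creates no new block, each former leaf of $H$ now has outdegree $0$ or at least $2$, and all other vertices keep their degrees. ∎

**Proof of Theorem 3.** Run the preceding induction as a recursion, starting with $M=X$. Reject if the quotient of a prime module is not a reduced V, which is correct by Theorem 2 and Lemma 4. Otherwise the recursion builds an explaining galled-tree. There are fewer than $|X|$ calls with $|M|\ge2$, and each has two polynomial-time tasks.

*Finding the partition.* The strudigram $\sigma[M]$ is a join exactly when, for some colour $k$, the pairs not coloured $k$ form a disconnected graph on $M$. One component and its complement are then the parts. Otherwise, by Lemma 7, two points lie in the same part exactly when the smallest module containing them is not $M$. This module is found by adding splitting points until none is left.

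*Testing whether a quotient on $m$ points is a reduced V.* Try every point as the outermost point $b$, and every colour it sees as $k$. For a correct guess, (V) and (R1) determine the rest.

1. The negative arm $A$ consists of the points that $b$ sees in colour $k$.
2. The hub is the only point outside $A$ that sees some point of $A$ in a colour other than $k$. The remaining points form the positive arm.
3. Within each arm, draw an arrow $x\to y$ when $\sigma(x,y)\ne\sigma(x,0)$. All arrows point outwards, and consecutive points are joined by an arrow. So topological sorting recovers the numbering.

Put $c_j=\sigma(0,j)$ and check (V), (R1) and (R2). Discard the guess if any step fails or an arm is empty. There are fewer than $m^2$ guesses, each taking $O(m^2)$ time. ∎

## 6. A by-product: quadratic time

This section is not needed for Theorems 1–3. It makes the running time explicit, which [1] does not do.

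**Corollary 8.** *If $\sigma$ is given as an $n\times n$ matrix with colours in $\{1,\dots,n^2\}$, then both tasks in Theorem 3 can be done in $O(n^2)$ time.*

*Proof.* Call the points that $x$ sees in colour $k$ its *$k$-neighbours*. By symmetry, the test above needs only the correct $k$ and a point whose $k$-neighbours form an arm. We show that eight guesses suffice.

In a reduced V, both outermost points see exactly two colours, and every point other than the hub sees $k$. Choose any two points that each see exactly two colours, and reject if there are no such points. One of the two is not the hub, so this leaves at most four candidates for $k$.

For the correct $k$, the $k$-neighbours of a non-hub point include the whole opposite arm, with equality at both outermost points. So a non-hub point with the fewest $k$-neighbours has exactly an arm as its set of $k$-neighbours. When all points are sorted by their number of $k$-neighbours, the first or second is such a point. Hence a quotient on $m$ points can be tested in $O(m^2)$ time.

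Now use the following known result [9, 10]: the inclusion tree of strong modules can be computed in $O(n^2)$ time, and the quotient of each inner node by its children is monochromatic or truly primitive. Explain each monochromatic quotient by a star. Test each truly primitive quotient, and reject by $(*)$ and Lemma 5 if one fails. Otherwise assemble the pieces by (L). The quotients have fewer than $2n$ points in total, so the total time is $O(n^2)$. ∎
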